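\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\sym#1{\mathcal{#1}}
\def\one{\mathbf{1}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Vect{\mathbf{fdVect}}
\def\iEnd{\underline{\mathrm{End}}}
\def\iHom{\underline{\mathrm{Hom}}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

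\begin{document}

\title{Weak Hopf algebras and\\ non-semisimple modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfeiffer proved that every split semisimple modular category is the category of comodules of a coribbon weak Hopf algebra. We determine how far this extends without semisimplicity. A modular category has such a description, with split base algebras, exactly when it acts on a split semisimple category. The weak Hopf algebra can then be chosen cofactorizable. Our main result is that this condition can fail. Over $\C$, and over every algebraically closed field of positive characteristic, there are modular categories that are not monoidally equivalent to the modules or comodules of any weak bialgebra. We also construct a quasi-Hopf algebra in characteristic zero whose module category has this property. This solves a problem of Calaque and Etingof.
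\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 18M20, 16T05}

\section{Introduction}

Modular categories are the algebraic input of three-dimensional topological field theories. They were originally required to be semisimple. Logarithmic conformal field theory and small quantum groups call for Lyubashenko's more general notion~\cite{KL}, and this is the one used in the present article.

Pfeiffer~\cite[Theorem~1.1]{Pf} proved that a split semisimple modular category over a field is ribbon equivalent to the category $\sym{M}^H$ of finite-dimensional comodules of a Weak Hopf Algebra (WHA) $H$. His $H$ is finite-dimensional, split cosemisimple, coribbon and weakly cofactorizable, and its base algebras intersect trivially. The construction rests on Hayashi's functor~\cite{Ha}, which records the action of the category on itself and needs semisimplicity. This leaves three questions.
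\begin{enumerate}
\item Which modular categories come from a WHA with these properties, cosemisimplicity aside?
\item Is every finite tensor category of the form $\sym{M}^H$ for some WHA $H$?
\item If not, is this at least true of every modular category?
\end{enumerate}

Over an algebraically closed field, a finite tensor category comes from a WHA if and only if it has a semisimple module category~\cite{Os,Sz,CE}. Calaque and Etingof~\cite[Section~2]{CE} posed it as an open problem to find one that has none. We are not aware of a solution in the literature. The known reconstruction theorems for arbitrary finite tensor categories use weaker structures, namely weak quasi-Hopf algebras~\cite{EO} and Hopf algebroids over a base that need not be semisimple~\cite{BLV}.

Question~(1) has the following answer.

\begin{theorem}
\label{thm_range}
For a modular category $\sym{C}$ over a field $k$, not necessarily semisimple, the following are equivalent.
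\begin{enumerate}
\item $\sym{C}$ has a split semisimple module category.
\item $\sym{C}$ is equivalent as a $k$-linear ribbon category to $\sym{M}^H$ for a finite-dimensional cofactorizable coribbon WHA $H$ whose base algebras are products of copies of $k$ and intersect trivially.
\end{enumerate}
If $k$ is algebraically closed, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\sym{C}$ is equivalent as a $k$-linear monoidal category to the category of finite-dimensional modules or comodules of some weak bialgebra, of any dimension.
\end{enumerate}
\end{theorem}

Pfeiffer's theorem is the case in which $\sym{C}$ acts on itself, and cofactorizability strengthens his weak cofactorizability. Theorem~\ref{thm_range} is obtained by known methods~\cite{Sz,Mc,NTV,Sh1}. The main point of this article is that its first condition cannot be removed, so that questions~(2) and~(3) both have a negative answer.

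\begin{theorem}
\label{thm_main}
Let $k$ be $\C$ or an algebraically closed field of positive characteristic. There is a modular category over $k$ that is not equivalent, even as a $k$-linear monoidal category, to the category of finite-dimensional modules or comodules of any weak bialgebra. It can be chosen to be a Drinfel'd centre.
\end{theorem}

\begin{theorem}
\label{thm_quasi}
Over every algebraically closed field of characteristic zero, there is a finite-dimensional quasi-Hopf algebra whose category of finite-dimensional modules has no semisimple module category, and hence does not come from a weak bialgebra.
\end{theorem}

The proofs in characteristic zero use one observation. A semisimple module category over a graded extension stays semisimple when it is transformed by any homogeneous component. We choose the components so that this is impossible.

For Theorem~\ref{thm_main} over $\C$, we start from the completely anisotropic category of type $G_2$ found by Ostrik and Utiralova~\cite{OU}. We show that its Picard group is finite and gauge all of that group. Theorem~\ref{thm_quasi} does not depend on~\cite{OU}. It starts from a Borel subalgebra of the small quantum group of $\mathfrak{sl}(2|1)$. The case of positive characteristic is much easier and may be known to experts. We do not know whether a complex counterexample can be modular and come from a quasi-Hopf algebra at the same time.

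Section~\ref{sect_prelim} collects definitions and cited results, and Section~\ref{sect_reconstruct} proves Theorem~\ref{thm_range}. Section~\ref{sect_obstruct} develops the obstruction, which is applied to modular categories in Section~\ref{sect_modular}. Section~\ref{sect_example} contains the example for Theorem~\ref{thm_quasi}. It uses only Section~\ref{sect_prelim} and Proposition~\ref{prop_graded}. Appendix~\ref{app_ribbon} recalls how to adjoin a ribbon twist.

\section{Preliminaries}
\label{sect_prelim}

The field $k$ is algebraically closed, except in the definitions of this section and in Section~\ref{sect_reconstruct}. Our terminology follows~\cite{EGNO}.

\subsection{Modular categories}

A \emph{finite tensor category} is a rigid $k$-linear monoidal category with $\End(\one)=k$ that is linearly equivalent to the finite-dimensional modules of a finite-dimensional algebra. It is \emph{unimodular} if the projective cover of $\one$ has socle $\one$.

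For a braiding $\sigma$, we write $Q_{X,Y}=\sigma_{Y,X}\circ\sigma_{X,Y}$. The coend $L=\int^X X^\ast\otimes X$ carries a pairing $\varpi\colon L\otimes L\to\one$, induced by
\begin{equation}
\label{eq_pairing}
(\ev_X\otimes\ev_Y)\circ(\id_{X^\ast}\otimes Q_{X,Y^\ast}\otimes\id_Y).
\end{equation}
A \emph{modular category} is a finite ribbon category for which $\varpi$ is non-degenerate. For split semisimple categories, this is equivalent to invertibility of the $S$-matrix~\cite{KL}. We need two facts about the Drinfel'd centre $\sym{Z}(\sym{C})$.

\begin{proposition}
\label{prop_centre}
Let $\sym{C}$ be a finite tensor category.
\begin{enumerate}
\item $\sym{Z}(\sym{C})$ is a unimodular braided finite tensor category~\cite[Sections~8.6 and~8.10]{EGNO}.
\item If $\sym{C}$ is unimodular and ribbon, then it is spherical~\cite{SS}, and so $\sym{Z}(\sym{C})$ is modular~\cite{Sh2}.
\end{enumerate}
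\end{proposition}

\subsection{Module categories}
\label{sect_module}

Module categories are left module categories, and are always non-zero and finite. A semisimple one is \emph{split} if its simple objects have endomorphism ring $k$. For an algebra $A$ in $\sym{C}$, we denote the right $A$-modules by $\sym{C}_A$ and the bimodules by ${}_A\sym{C}_A$. A module category $\sym{M}$ is \emph{exact} if $P\otimes m$ is projective whenever $P\in|\sym{C}|$ is projective. Semisimple module categories are exact. An algebra $A$ is \emph{exact} if $\sym{C}_A$ is.

Let $\sym{M}$ be exact and indecomposable, and let $m\neq0$ be an object. We use the following facts from~\cite{EO} and~\cite[Chapter~7]{EGNO}.
\begin{enumerate}
\item The internal Hom, defined by $\Hom(X,\iHom(m,n))=\Hom(X\otimes m,n)$, gives an equivalence $\iHom(m,-)\colon\sym{M}\to\sym{C}_A$ with $A=\iEnd(m)$.
\item The module endofunctors form a finite tensor category $\Fun_{\sym{C}}(\sym{M},\sym{M})$. It is ${}_A\sym{C}_A$ with the reversed product, and has the same Frobenius--Perron dimension as $\sym{C}$.
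\item The function $d(n)=\FP\iHom(m,n)$ is additive, is positive on non-zero objects, and satisfies $d(X\otimes n)=\FP(X)\,d(n)$.
\end{enumerate}
A tensor functor $F\colon\sym{C}\to\sym{D}$ is \emph{surjective} if every object of $\sym{D}$ is a subquotient of some $FX$. In that case $\sym{D}$ is an exact indecomposable $\sym{C}$-module category. Hence $\sym{D}\simeq\sym{C}_O$, where $O$ is the image of $\one$ under the right adjoint of $F$.

\begin{lemma}
\label{lem_transfer}
Let $F\colon\sym{C}\to\sym{D}$ be a tensor functor between finite tensor categories.
\begin{enumerate}
\item If $\sym{D}$ has a semisimple module category, then so does $\sym{C}$.
\item The converse holds if $F$ is surjective and the algebra $O$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), restrict the action. For~(2), right multiplication on $\sym{D}\simeq\sym{C}_O$ gives a tensor functor $\sym{D}\to{}_O\sym{C}_O$. If $\sym{M}$ is a semisimple $\sym{C}$-module category, then ${}_O\sym{C}_O$ acts on the non-zero category of left $O$-modules in $\sym{M}$. By separability, each such module is a summand of a free module $O\otimes m$. Free modules are projective because $m$ is, and so this category is semisimple.
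\end{proof}

\subsection{Weak Hopf algebras}

We write $\Delta(x)=x'\otimes x''$ and $v\mapsto v_V\otimes v_H$ for comultiplications and right coactions. A \emph{weak bialgebra}~\cite{BNS} is an algebra and coalgebra $H$ in which $\Delta$ is multiplicative and
\begin{gather*}
\epsilon(xyz)=\epsilon(xy')\epsilon(y''z)=\epsilon(xy'')\epsilon(y'z),\\
(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))=(1\otimes\Delta(1))(\Delta(1)\otimes1).
\end{gather*}
Its \emph{base algebras} $H_t$ and $H_s$ are the images of $\epsilon_t(x)=\epsilon(1'x)1''$ and $\epsilon_s(x)=1'\epsilon(x1'')$. It is a WHA if there is a linear map $S$ with $x'S(x'')=\epsilon_t(x)$, $S(x')x''=\epsilon_s(x)$ and $S(x')x''S(x''')=S(x)$.

The unit object of $\sym{M}^H$ is $H_s$. Each comodule is an $H_s$-bimodule, with left action $h\cdot v=v_V\epsilon(hv_H)$, and the tensor product is taken over $H_s$. It is realized as a direct summand of $V\otimes_kW$, the \emph{truncated} tensor product.

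A \emph{coribbon} structure consists of linear forms $r$ on $H\otimes H$ and $\nu$ on $H$. Its axioms~\cite[Section~4.5]{Pf} say that
\begin{equation}
\label{eq_coribbon}
\sigma_{V,W}(v\otimes w)=(w_W\otimes v_V)\,r(w_H\otimes v_H),\qquad \nu_V(v)=v_V\,\nu(v_H)
\end{equation}
define a braiding between the truncated tensor products, extended by zero, and a ribbon twist. Then $Q_{V,W}(v\otimes w)=(v_V\otimes w_W)\,q(v_H\otimes w_H)$, where $q(x\otimes y)=r(x'\otimes y')r(y''\otimes x'')$. Following~\cite{NTV} and~\cite[Section~5.5]{Pf}, $H$ is \emph{cofactorizable} if every $\phi\in H^\ast$ with
\begin{equation}
\label{eq_cofact}
\phi(y')\epsilon_t(y'')=\epsilon_t(y')\phi(y'')\qquad\text{for all }y\in H
\end{equation}
equals $q(-\otimes x)$ for some $x\in H$.

\begin{proposition}[see~\cite{Sz,Mc,BCJ}]
\label{prop_tannaka}
Let $k$ be any field.
\begin{enumerate}
\item The base algebras of a weak bialgebra are finite-dimensional and separable. The forgetful functors from its finite-dimensional modules and comodules to bimodules over a base algebra are exact and strong monoidal.
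\item Let $\sym{C}$ be a finite tensor category, $R=k^n$, and $U$ an exact faithful $k$-linear strong monoidal functor from $\sym{C}$ to finite-dimensional $R$-bimodules. Then there are a finite-dimensional WHA $H$ with $H_s\cong R$ and a monoidal equivalence $\sym{C}\simeq\sym{M}^H$ that identifies $U$ with the forgetful functor.
\end{enumerate}
\end{proposition}

\subsection{Graded extensions}

Here $k$ has characteristic zero. For a finite group $G$, a \emph{$G$-extension} of $\sym{C}$ is a faithfully graded finite tensor category $\sym{D}=\bigoplus_{g\in G}\sym{D}_g$ with $\sym{D}_e=\sym{C}$. Its components define a homomorphism from $G$ to the group $\BrPic(\sym{C})$ of invertible $\sym{C}$-bimodule categories.

If $\sym{C}$ is braided, every module category is a bimodule category, and the invertible ones form a subgroup $\Pic(\sym{C})$. A module category $\sym{M}$ is invertible if and only if it is exact and
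\begin{equation}
\label{eq_alpha}
\alpha\colon\sym{C}\to\Fun_{\sym{C}}(\sym{M},\sym{M}),\qquad X\mapsto X\otimes-,
\end{equation}
is an equivalence~\cite{DN1}.

The next result is due to Etingof, Nikshych and Ostrik~\cite{ENO} for fusion categories and to Davydov and Nikshych~\cite[Section~8]{DN2} for finite tensor categories.

\begin{proposition}
\label{prop_eno}
A homomorphism $G\to\BrPic(\sym{C})$ comes from a $G$-extension provided that two successive obstructions vanish. The first lies in $H^3(G,M)$, where $M$ is the finite group of invertible objects of $\sym{Z}(\sym{C})$. The second depends on a trivialization of the first and lies in $H^4(G,k^\times)$. Both are compatible with pullback along group homomorphisms.

For braided $\sym{C}$, the same holds for homomorphisms $G\to\Pic(\sym{C})$ and $G$-crossed braided extensions, with $M$ the group of invertible objects of $\sym{C}$.
\end{proposition}

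The obstructions can always be removed by enlarging the group. This device is well known.

\begin{lemma}
\label{lem_inflate}
Every finite subgroup $G_0\subseteq\BrPic(\sym{C})$ is the set of classes of the components of some $G$-extension of $\sym{C}$. If $\sym{C}$ is braided and $G_0\subseteq\Pic(\sym{C})$, the extension can be chosen $G$-crossed braided.
\end{lemma}

\begin{proof}
Let $G_1$ be a finite group, $M$ a finite $G_1$-module and $n\geq2$. Write $G_1$ as a quotient of a free profinite group $\Phi$. Since $\Phi$ has cohomological dimension at most one, $H^n(\Phi,M)=0$. This group is the direct limit of the $H^n(\Phi/N,M)$ over the open normal subgroups $N$ in the kernel. Hence every class in $H^n(G_1,M)$ vanishes on some finite group that maps onto $G_1$. The same is true for the coefficients $k^\times$, because each class comes from the roots of unity of order dividing $|G_1|$. Apply this to the first obstruction and then to the second.
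\end{proof}

\section{Tannaka--Kre\u{\i}n reconstruction}
\label{sect_reconstruct}

In this section, $k$ is any field and $\omega\colon\sym{M}^H\to\Vect_k$ is the forgetful functor.

\begin{lemma}
\label{lem_cofact}
Let $H$ be a finite-dimensional WHA with $H_s\cong k^n$, and let $\sym{M}^H$ be equipped with a braiding and a twist that make it modular. Then these come from a coribbon structure, and $H$ is cofactorizable.
\end{lemma}

\begin{proof}
The natural endomorphisms of $\omega$ and of $\omega\otimes\omega$ correspond to the linear forms on $H$ and on $H\otimes H$. So the twist, and the braiding extended by zero, are of the form~\eqref{eq_coribbon}. The coribbon axioms can be tested on matrix coefficients, where they become the axioms of a braiding and a twist.

Let $e_1,\ldots,e_n$ be the minimal idempotents of $H_s$, and put $V_{ij}=e_iVe_j$. The tensor product of $V$ and $W$ is $\bigoplus V_{ij}\otimes W_{jl}$, and $(V^\ast)_{ji}$ is dual to $V_{ij}$. Thus
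\[
\omega(V^\ast\otimes V)=\bigoplus_i(e_iV)^\ast\otimes e_iV.
\]
The coend $L$ is a finite colimit, computed on a projective generator, and so $\omega$ preserves it. Therefore $\omega(L)^\ast$ is the space of natural endomorphisms of $\omega$ that commute with the left action of $H_s$.

Let $\phi$ satisfy~\eqref{eq_cofact}. Multiply that equation by $h\in H_s$ from the left and apply $\epsilon$. Since $\epsilon(h\epsilon_t(y))=\epsilon(hy)$, we obtain $\phi(y')\epsilon(hy'')=\epsilon(hy')\phi(y'')$. This says that $v\mapsto v_V\phi(v_H)$ commutes with the left action, that is, $\phi\in\omega(L)^\ast$.

Composing $\omega(\varpi)$ with the linear form $e_j\mapsto1$ gives a bilinear form $\beta$ on $\omega(L)$. It pairs $L_{jl}$ perfectly with $L_{lj}$ because $\varpi$ is non-degenerate. Hence $\phi=\beta(-,b)$ for some $b\in\omega(L)$. Represent $b$ by $\sum_aw_a\otimes\xi_a\in\omega(Y^\ast\otimes Y)$, put $W=Y^\ast$, and regard the $\xi_a$ as linear forms on $W$. By~\eqref{eq_pairing}, the endomorphism associated with $\beta(-,b)$ is
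\[
v\mapsto\sum_a(\id\otimes\xi_a)\,Q_{V,W}(v\otimes w_a)=v_V\,q(v_H\otimes x),
\qquad x=\sum_a\xi_a((w_a)_W)\,(w_a)_H.
\]
So $\phi=q(-\otimes x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_range}]
Assume~(1), with $n$ simple objects in the module category. The action is an exact strong monoidal functor $U$ from $\sym{C}$ to $k^n$-bimodules. It is faithful: for $X\neq0$ the evaluation $X^\ast\otimes X\to\one$ is an epimorphism, and so $UX\neq0$. Proposition~\ref{prop_tannaka}(2) and Lemma~\ref{lem_cofact} give a cofactorizable coribbon WHA $H$ with $\sym{C}\simeq\sym{M}^H$.

If $z\in H_s\cap H_t$, then $\Delta(zh)=zh'\otimes h''$ for $h\in H_s$. Multiplication by $z$ is thus an endomorphism of the unit object, and $z\in k1$. This proves~(2).

Conversely, Proposition~\ref{prop_tannaka}(1) shows that under~(2) or~(3), $\sym{C}$ acts on the modules of a finite-dimensional separable algebra. This algebra is split by assumption in case~(2), and because $k$ is algebraically closed in case~(3). Finally, (2) implies~(3).
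\end{proof}

\section{Obstructions to semisimple module categories}
\label{sect_obstruct}

\subsection{Homogeneous components}

\begin{proposition}
\label{prop_graded}
Let $\sym{D}$ be a $G$-extension of $\sym{C}$, and let $n$ be a simple object of a semisimple $\sym{D}$-module category. Let $A$ be the internal endomorphism algebra of $n$ in $\sym{C}$. Then the category $(\sym{D}_g)_A$ of right $A$-modules in $\sym{D}_g$ is semisimple for every $g\in G$.
\end{proposition}

\begin{proof}
Let $\tilde A=\bigoplus_h\tilde A_h$ be the internal endomorphism algebra of $n$ in $\sym{D}$. Then $\tilde A_e=A$, and $\sym{D}_{\tilde A}$ is semisimple. For $Y,Y'\in|(\sym{D}_g)_A|$,
\[
\Hom_{\tilde A}(Y\otimes_A\tilde A,\,Y'\otimes_A\tilde A)
=\bigoplus_h\Hom_A(Y,\,Y'\otimes_A\tilde A_h)=\Hom_A(Y,Y'),
\]
because $Y'\otimes_A\tilde A_h$ has degree $gh$. So $(\sym{D}_g)_A$ embeds fully into a semisimple category. In particular, the endomorphism algebra of its projective generator is semisimple.
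\end{proof}

\subsection{Completely anisotropic categories}

A braided finite tensor category is \emph{completely anisotropic} if its only commutative exact algebra $A$ with $\Hom(\one,A)=k$ is $A=\one$, see~\cite{SY,OU}.

\begin{theorem}
\label{thm_gauge}
Let $k$ have characteristic zero. Let $\sym{B}$ be a braided finite tensor category that is completely anisotropic, is not semisimple, and satisfies $\Ext^2_{\sym{B}}(\one,\one)=0$. Then $\sym{B}$ has a $G$-crossed braided extension $\sym{D}$ such that neither $\sym{D}$ nor the braided finite tensor category $\sym{D}^G$ has a semisimple module category.
\end{theorem}

We need two lemmas. The first follows a standard argument for fusion categories~\cite{DMNO}.

\begin{lemma}
\label{lem_invertible}
If $\sym{B}$ is completely anisotropic, every exact indecomposable $\sym{B}$-module category $\sym{M}$ is invertible.
\end{lemma}

\begin{proof}
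The tensor functor $\alpha$ of~\eqref{eq_alpha} is central: the half-braiding of $\alpha(X)$ with a module functor $F$ is given by $F(X\otimes-)\cong X\otimes F(-)$. Therefore the right adjoint of $\alpha$ sends $\one$ to a commutative algebra $O$, see~\cite[Lemma~3.5]{DMNO} and~\cite[Section~6]{BN}. We have $\Hom(\one,O)=k$.

The image of $\alpha$, that is, the subcategory of subquotients of the $\alpha(X)$, is an exact module category equivalent to $\sym{B}_O$. So $O$ is exact, and $O=\one$. Thus $\alpha$ is an equivalence onto a tensor subcategory of Frobenius--Perron dimension $\FP(\sym{B})$. This is the dimension of $\Fun_{\sym{B}}(\sym{M},\sym{M})$, and so the subcategory is everything~\cite[Section~6.3]{EGNO}.
\end{proof}

The second lemma adapts the classical fact that only finitely many algebras of a given dimension have vanishing second Hochschild cohomology~\cite{NR}.

\begin{lemma}
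\label{lem_finite}
If $\Ext^2_{\sym{B}}(\one,\one)=0$, then $\Pic(\sym{B})$ is finite.
\end{lemma}

\begin{proof}
Let $\sym{M}$ be invertible, hence exact and indecomposable. Choose a simple object $m$ at which the function $d$ of Section~\ref{sect_module} is minimal. Then $X\otimes m$ has length at most $\FP(X)$. Each simple $X$ therefore occurs at most $\FP(X)$ times in the socle of $\iEnd(m)$. Thus $\iEnd(m)$ embeds into an injective object $J$ that does not depend on $\sym{M}$.

Fix a projective object $P\neq0$ of $\sym{B}$, and put
\[
A=\iEnd(P\otimes m)=P\otimes\iEnd(m)\otimes P^\ast,
\]
so that $\sym{M}\simeq\sym{B}_A$. The object $A$ is projective, hence injective, and so it is a direct summand of $P\otimes J\otimes P^\ast$. This leaves finitely many possibilities for the underlying object $Y$ of $A$.

Consider the bar resolution of $A$ by the bimodules $A\otimes A^{\otimes j}\otimes A$. For $j\geq1$ they are projective because $A^{\otimes j}$ is projective in $\sym{B}$. For $j=0$ we have $\Hom_{A\text{-}A}(A\otimes A,N)=\Hom_A(A,N)$. This is exact in $N$ because the right module $A$ corresponds to the projective object $P\otimes m$. So the Hochschild complex $\Hom(A^{\otimes j},A)$ computes $\Ext^j(\one,\one)$ in ${}_A\sym{B}_A$. As $\sym{M}$ is invertible, this category is equivalent to $\sym{B}$, with unit corresponding to unit. Hence every Hochschild $2$-cocycle of $A$ is a coboundary.

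The associative multiplications on $Y$ form a closed subscheme of $\Hom(Y\otimes Y,Y)$, on which the connected group $\Aut(Y)$ acts. At the multiplication of $A$, the tangent space consists of the $2$-cocycles, and the differential of the orbit map has the $2$-coboundaries as its image. The orbit thus has the dimension of the tangent space and is dense in an irreducible component. There are finitely many components, each with at most one dense orbit. This leaves finitely many possibilities for the algebra $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gauge}]
By Lemmas~\ref{lem_finite} and~\ref{lem_inflate}, there is a $G$-crossed braided extension $\sym{D}$ in which every element of $\Pic(\sym{B})$ occurs as a component.

Suppose that $\sym{D}$ has a semisimple module category, and let $A\in|\sym{B}|$ be as in Proposition~\ref{prop_graded}. The module category $\sym{B}_A$ is semisimple and indecomposable, and so it is invertible by Lemma~\ref{lem_invertible}. Choose $g$ such that $\sym{D}_g$ is its inverse. By the description of the balanced tensor product in~\cite{DSS},
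\[
(\sym{D}_g)_A\simeq\sym{D}_g\boxtimes_{\sym{B}}\sym{B}_A\simeq\sym{B}.
\]
The left hand side is semisimple by Proposition~\ref{prop_graded}, but $\sym{B}$ is not. This is a contradiction.

The forgetful functor $\sym{D}^G\to\sym{D}$ is surjective, and its algebra $O$ is the separable algebra of functions on $G$. By Lemma~\ref{lem_transfer}(2), $\sym{D}^G$ has no semisimple module category either.
\end{proof}

\section{Modular categories without a weak Hopf algebra}
\label{sect_modular}

\subsection{The complex case}

Let $\sym{T}$ be the category of tilting modules for the quantum group of type $G_2$ at a root of unity $q$ with $q^2$ of order $7$. The affine Weyl group is generated by the affine reflection $s_0$ and by $s_1,s_2$. The products $s_0s_1$, $s_1s_2$ and $s_0s_2$ have orders $3$, $6$ and $2$. We write its elements as words in $0,1,2$.

The dominant weights linked to zero are the $x\cdot0$, where $x$ is shortest in its coset $\langle s_1,s_2\rangle x$. Let $T_x$ and $\Delta_x$ be the corresponding indecomposable tilting modules and Weyl modules, so that $T_\emptyset=\Delta_\emptyset=\one$. Such a weight lies in the \emph{subregular cell} if $x$ is non-trivial and has a unique reduced expression, that is, if $x$ belongs to
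\[
\sym{X}=\{0,\ 01,\ 012,\ 0121,\ 01212,\ 012121,\ 01210,\ 0121210\}.
\]

We take the following from Ostrik and Utiralova. Item~(1) is part of the construction of $\sym{A}$ as the abelian envelope of a quotient of $\sym{T}$. Complete anisotropy is~\cite[Theorem~1.4(4)]{OU}.

\begin{theorem}[\cite{OU}]
\label{thm_ou}
There are a finite ribbon category $\sym{A}=\sym{C}(G_2,G_2(a_1),7,q)$ over $\C$ and a linear monoidal functor $F\colon\sym{T}\to\sym{A}$ with the following properties.
\begin{enumerate}
\item The indecomposable projective objects of $\sym{A}$ are the images of the indecomposable tilting modules $T$ with highest weight in the subregular cell. For these $T$, the functor $F$ is surjective on $\Hom(T,-)$.
\item The M\"uger centre of $\sym{A}$ is $\Rep(S_3)$.
\item The de-equivariantization $\sym{B}$ of $\sym{A}$ by $\Rep(S_3)$ is a non-semisimple, completely anisotropic modular category.
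\end{enumerate}
\end{theorem}

The remaining hypothesis of Theorem~\ref{thm_gauge} follows from a short computation.

\begin{proposition}
\label{prop_ext}
The category $\sym{B}$ satisfies $\Ext^2_{\sym{B}}(\one,\one)=0$.
\end{proposition}

\begin{proof}
For $x\in\sym{X}$, let $x'$ be $x$ without its last letter $i$. Crossing the wall $s_i$ sends $[\Delta_y]$ to $[\Delta_y]+[\Delta_{ys_i}]$ if $ys_i$ is again shortest in its coset, and to zero otherwise. By Soergel's character formula~\cite{So}, it sends $T_{x'}$ to $T_x\oplus T_{x''}$ for $x\in\{0121,01212,012121\}$, and to $T_x$ for the other $x\in\sym{X}$. This gives
\begin{align*}
[T_x]&=[\Delta_x]+[\Delta_{x'}]\qquad(x\in\sym{X},\ x\neq0121210),\\
[T_{0121210}]&=[\Delta_{0121210}]+[\Delta_{012121}]+[\Delta_{012120}]+[\Delta_{01212}].
\end{align*}
For tilting modules, $\dim\Hom(T,T')=\sum_y(T:\Delta_y)(T':\Delta_y)$, and there are no morphisms between different linkage classes.

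Put $P_x=F(T_x)$. By Theorem~\ref{thm_ou}(1), $P_0$ is the projective cover of $\one$. Let $X$ and $Y$ be the simple quotients of $P_{01}$ and $P_{012}$. Counting morphisms, we obtain the following upper bounds on the composition factors:
\begin{equation}
\label{eq_bounds}
[P_0]\leq2[\one]+[X],\qquad[P_{01}]\leq[\one]+2[X]+[Y].
\end{equation}
All $P_x$ are self-dual because the $T_x$ are. They have categorical dimension zero, since otherwise $\one$ would be projective and $\sym{A}$ semisimple.

It follows that $P_0\neq\one$ has top and socle $\one$, and that the first bound is attained with $\dim X=-2$. So $P_0$ is uniserial with factors $\one,X,\one$, and $X$ is self-dual. The object $P_{01}$ maps onto the radical of $P_0$. It has top and socle $X$, and so it contains $X$ twice. As its dimension is zero, the second bound is attained as well, with $\dim Y=3$. We obtain an exact sequence
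\[
0\to N\to P_{01}\to P_0\to\one\to0,\qquad[N]=[X]+[Y].
\]

Let $O\in|\Rep(S_3)|$ be the algebra of functions on $S_3$, so that $\sym{B}=\sym{A}_O$. The free module functor is exact and has an exact right adjoint. Hence $\Ext^2_{\sym{B}}(\one,\one)=\Ext^2_{\sym{A}}(\one,O)$, which is a quotient of $\Hom(N,O)$. Since $S_3$ has trivial centre, $\Rep(S_3)$ has only one pivotal structure, and the simple summands of $O$ have dimension $1$ or $2$. Neither $X$ nor $Y$ is among them. Thus $\Hom(N,O)=0$.
\end{proof}

\subsection{Positive characteristic}

Let $k$ have characteristic $p>0$. The higher Verlinde category $\mathrm{Ver}_{p^2}$ of~\cite{BE,BEO,Co} is a finite symmetric tensor category with a symmetric monoidal functor from the tilting modules of $SL_2$. The image $V$ of the two-dimensional module has $\FP(V)=2\cos(\pi/p^2)$. The projective objects are images of tilting modules and hence self-dual. So $\mathrm{Ver}_{p^2}$ is unimodular, and it is ribbon with trivial twist.

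The following argument uses the graph method of Etingof and Ostrik~\cite{EO2}.

\begin{proposition}
\label{prop_verlinde}
$\mathrm{Ver}_{p^2}$ has no semisimple module category.
\end{proposition}

\begin{proof}
Suppose that it has one, which we may take to be indecomposable. The action of the self-dual object $V$ on its simple objects is a symmetric matrix of non-negative integers. It has the positive eigenvector $d$ with eigenvalue $2\cos(\pi/p^2)$. Each connected component of the associated graph is therefore of type $A$, $D$, $E$ or a tadpole, with Coxeter number $p^2$. It is thus a path with $p^2-1$ vertices or, for odd $p$, a path with $(p^2-1)/2$ vertices and a loop at one end.

In either case there are simple objects $m_0,\ldots,m_{p-1}$ with $V\otimes m_0\cong m_1$ and
\[
V\otimes m_j\cong m_{j-1}\oplus m_{j+1}\qquad(1\leq j\leq p-2).
\]
The symmetric powers satisfy the same recursion $V\otimes S^jV\cong S^{j-1}V\oplus S^{j+1}V$ in this range. So for $X=S^{p-1}V$, the object $X\otimes m_0\cong m_{p-1}$ is simple.

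By adjunction, $m_0$ occurs exactly once in the semisimple object $X^\ast\otimes X\otimes m_0$. Coevaluation and evaluation give non-zero morphisms $m_0\to X^\ast\otimes X\otimes m_0\to m_0$, and so their composite is non-zero. But this composite is $\dim X=p=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We first find a unimodular finite ribbon category $\sym{E}$ with no semisimple module category. In characteristic $p$, take $\sym{E}=\mathrm{Ver}_{p^2}$.

Over $\C$, Theorems~\ref{thm_gauge} and~\ref{thm_ou} and Proposition~\ref{prop_ext} give a braided finite tensor category $\sym{D}^G$ with no semisimple module category. The braiding embeds it into its centre $\sym{E}_0$. So $\sym{E}_0$ has none either, by Lemma~\ref{lem_transfer}(1), and it is unimodular by Proposition~\ref{prop_centre}(1). Let $\sym{E}$ be the ribbon extension of $\sym{E}_0$ from Proposition~\ref{prop_ribbon}. It is unimodular, and it has no semisimple module category by Lemma~\ref{lem_transfer}(2).

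In both cases, $\sym{Z}(\sym{E})$ is modular by Proposition~\ref{prop_centre}(2). It contains $\sym{E}$, and so it has no semisimple module category. By Theorem~\ref{thm_range}, it does not come from a weak bialgebra.
\end{proof}

The answer to question~(2) remains negative if we allow Morita equivalence.

\begin{corollary}
Over the fields of Theorem~\ref{thm_main}, there is a finite tensor category that is not Morita equivalent to any finite tensor category with a semisimple module category.
\end{corollary}

\begin{proof}
If $\sym{E}'$ is Morita equivalent to $\sym{E}$, there is a tensor functor $\sym{Z}(\sym{E})\simeq\sym{Z}(\sym{E}')\to\sym{E}'$. Apply Lemma~\ref{lem_transfer}(1).
\end{proof}

\section{Example}
\label{sect_example}

In this section, $k$ has characteristic zero and $q$ is a primitive cube root of unity. We prove Theorem~\ref{thm_quasi} by extending the comodules of a self-dual Hopf algebra by a copy of $\Vect_k$. Extensions of this Tambara--Yamagami type were studied by Davydov and Runkel~\cite{DR}.

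Let $\Gamma$ be the product of cyclic groups of orders $3,6,6$ with generators $g_1,g_2,g_3$. Define a symmetric bicharacter $b$ on $\Gamma$ by
\[
\bigl(b(g_i,g_j)\bigr)_{ij}=\begin{pmatrix}q&q&1\\ q&-1&1\\ 1&1&-q\end{pmatrix}.
\]
It is non-degenerate. Let $K$ be the Hopf algebra generated by the group-like elements $\Gamma$ and by $x_1,x_2$, with
\begin{gather*}
gx_i=b(g,g_i)\,x_ig,\qquad\Delta(x_i)=x_i\otimes g_i+1\otimes x_i,\\
x_1^3=0,\qquad x_2^2=0,\qquad x_1^2x_2+x_1x_2x_1+x_2x_1^2=0.
\end{gather*}
The subalgebra $R$ generated by $x_1,x_2$ is the $12$-dimensional Nichols algebra of type $\mathfrak{sl}(2|1)$, see~\cite{AA}. It has no relation in degree $x_1x_2$. The Hopf algebra $K=\bigoplus_{g\in\Gamma}Rg$ is pointed and graded by the degree in the $x_i$, and the right comodule $Rg$ is the injective hull of $kg$. The generator $g_3$ only serves to make $\dim K=36^2$ a square.

Since $R$ is a Nichols algebra and $b$ is symmetric and non-degenerate, the formulas
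\[
\pi(g,h)=b(g,h)^{-1},\qquad\pi(x_i,x_j)=\delta_{ij},\qquad\pi(g,x_i)=\pi(x_i,g)=0
\]
define a symmetric non-degenerate Hopf pairing on $K$, see~\cite{He}. Here $\pi(xy,z)=\pi(x,z')\pi(y,z'')$.

Let $\sym{N}_\pi$ be $\Vect_k$, with $\sym{M}^K$ acting on both sides through the forgetful functor. For comodules $X$ on the left and $Y$ on the right, the middle associativity constraint is
\[
x\otimes y\mapsto(x_X\otimes y_Y)\,\pi(x_K,y_K).
\]
The module endofunctors of $\Vect_k$ are the $K$-modules, and $\pi$ identifies these with the $K$-comodules. So $\sym{N}_\pi$ is an invertible bimodule category.

\begin{lemma}
\label{lem_order}
$\sym{N}_\pi$ has finite order in $\BrPic(\sym{M}^K)$.
\end{lemma}

\begin{proof}
The inverse of $\sym{N}_\pi$ is its opposite category, with the actions defined through duals. Identify it with $\Vect_k$ by duality. Both actions are then again given by the forgetful functor. The middle constraint at $X,Y$ is the transpose of that of $\sym{N}_\pi$, or of its inverse, at duals of $Y$ and $X$.

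The matrix coefficients of a dual are obtained by applying $S^{\pm1}$, and the convolution inverse of $\pi$ is $\pi\circ(S\otimes\id)$. Therefore $\sym{N}_\pi^{-1}\simeq\sym{N}_{\pi'}$, where
\[
\pi'(x,y)=\pi(S^iy,S^jx)=\pi(S^{i+j}x,y)
\]
for some integers $i,j$. Both $\pi$ and $\pi'$ are non-degenerate Hopf pairings, and so $S^{i+j}$ is a Hopf algebra automorphism. The bimodule category $\sym{N}_{\pi'}$ is $\sym{N}_\pi$ with the left action twisted by this automorphism. Thus $\sym{N}_\pi^{-2}$ is induced by $S^{i+j}$, and $S^{12}=\id$.
\end{proof}

The next proof uses the usual method of lifting generators to a comodule algebra, as in~\cite{EO,Mo}.

\begin{proposition}
\label{prop_nilpotent}
Let $n$ be a simple object of a semisimple $\sym{M}^K$-module category, and let $A=\iEnd(n)$. Then the underlying $k$-algebra of $A$ is not semisimple.
\end{proposition}

\begin{proof}
Denote the coaction of $A$ by $\rho$. The comodule $A$ is injective because $\Hom(X,A)=\Hom(X\otimes n,n)$ is exact in $X$. For $g\in\Gamma$, the space
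\[
A_g=\{a\mid\rho(a)=a\otimes g\}=\Hom(kg\otimes n,n)
\]
has dimension at most one, and its non-zero elements are isomorphisms. So $\Lambda=\{g\mid A_g\neq0\}$ is a subgroup, and for $g\in\Lambda$ the space $A_g$ is spanned by a unit $e_g$. The socle of $A$ is $\bigoplus_gA_g$. Hence $\dim A=12|\Lambda|$.

\emph{Generators.} By injectivity, $k1\to A$ extends to the subcomodule $k1+kx_i$ of $K$. This gives $y_i\in A$ with
\begin{equation}
\label{eq_lift}
\rho(y_i)=y_i\otimes g_i+1\otimes x_i.
\end{equation}
The group $\Lambda$ acts on the affine space of solutions of~\eqref{eq_lift} by $y\mapsto b(g,g_i)^{-1}e_gye_g^{-1}$. By averaging, we can arrange that
\begin{equation}
\label{eq_conj}
e_gy_i=b(g,g_i)\,y_ie_g\qquad(g\in\Lambda).
\end{equation}
For a word $w$ of length $l$, the element $\rho(w(y)e_g)$ equals $e_g\otimes w(x)g$ plus terms of degree less than $l$ in $K$. If $w$ runs through words that form a basis of $R$, the $12|\Lambda|$ elements $w(y)e_g$ are therefore linearly independent. So $y_1$, $y_2$ and the $e_g$ generate $A$. The same leading term shows that
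\[
u=y_2y_1-qy_1y_2\neq0.
\]

\emph{Relations.} Put $z=y_2^2$ and $s=y_1^2y_2+y_1y_2y_1+y_2y_1^2$. Expand $\rho(z)$ and $\rho(s)$ using~\eqref{eq_lift}. The mixed terms carry the factors $1+b(g_2,g_2)=0$ and $1+q+q^2=0$, respectively, and the terms in the $x_i$ alone vanish in $K$. Hence $z\in A_{g_2^2}$ and $s\in A_h$ with $h=g_1^2g_2$.

By~\eqref{eq_conj}, we have $zy_1=q^2y_1z$. If $s\neq0$, it is a multiple of $e_h$, and conjugation by $e_h$ fixes it. But by~\eqref{eq_conj}, this conjugation multiplies $s$ by $b(h,h)=-q^2\neq1$. So $s=0$. We now compute
\[
y_1u-q\,uy_1=-qs=0,\qquad y_2u+q\,uy_2=zy_1-q^2y_1z=0.
\]
Thus $u$ commutes with every generator of $A$ up to a non-zero scalar, and $Au=uA$. As $u$ is a linear combination of $y_1y_2$ and $y_2y_1$, the same relations give $u^2=-q^2u^2$. Hence $u^2=0$, and $Au$ is a non-zero ideal of square zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_quasi}]
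By Lemmas~\ref{lem_order} and~\ref{lem_inflate}, there is a $G$-extension $\sym{D}$ of $\sym{M}^K$ with $\sym{D}_g\simeq\sym{N}_\pi$ for some $g\in G$. We may replace $G$ by the subgroup generated by $g$.

Suppose that $\sym{D}$ has a semisimple module category, and let $A$ be as in Proposition~\ref{prop_graded}. Then $(\sym{D}_g)_A$ is semisimple. But this is the category of ordinary finite-dimensional right $A$-modules, which contradicts Proposition~\ref{prop_nilpotent}.

It remains to show that $\sym{D}$ comes from a quasi-Hopf algebra. Let $m$ be the simple object of $\sym{D}_g$. For $X\in|\sym{M}^K|$, the functor $\Hom(X,m\otimes m^\ast)=\Hom(X\otimes m,m)$ is exact and has dimension $\dim_kX$. So $m\otimes m^\ast\cong K$ and $\FP(m)=36$.

Every simple object of $\sym{D}$ is a composition factor of some $X\otimes m^{\otimes j}$, and these objects have integer Frobenius--Perron dimension. The Frobenius--Perron dimension of a simple object is an algebraic integer that bounds the absolute values of its conjugates. A sum of such numbers is rational only if each summand is. Hence all objects of $\sym{D}$ have integer dimension, and $\sym{D}$ is the category of modules of a finite-dimensional quasi-Hopf algebra~\cite[Proposition~2.6]{EO}. By Proposition~\ref{prop_tannaka}(1), it does not come from a weak bialgebra.
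\end{proof}

\appendix
\section{Adjoining a ribbon twist}
\label{app_ribbon}

The following is the categorical form of the ribbon extension of Reshetikhin and Turaev~\cite{RT}.

\begin{proposition}
\label{prop_ribbon}
Let $\sym{E}_0$ be a unimodular braided finite tensor category, and let the characteristic of $k$ be different from $2$. There are a unimodular finite ribbon category $\sym{E}$ and a surjective tensor functor $\sym{E}\to\sym{E}_0$ whose algebra $O$ is separable.
\end{proposition}

\begin{proof}
The Drinfel'd isomorphism $u_X\colon X\to X^{\ast\ast}$ satisfies $u_X\otimes u_Y=u_{X\otimes Y}\circ Q_{X,Y}$, see~\cite[Section~8.9]{EGNO}. Let $\tau_X$ be the inverse of $(u_{{}^\ast\!X})^\ast\circ u_X$. It is a natural automorphism of the identity functor with
\[
\tau_{\one}=\id,\qquad\tau_{X\otimes Y}=Q_{X,Y}^2\circ(\tau_X\otimes\tau_Y),\qquad\tau_{X^\ast}=(\tau_X)^\ast.
\]
Naturality of $u$ with respect to $\ev_X$ and $\coev_X$ gives
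\begin{equation}
\label{eq_tau}
\ev_X\circ Q_{X^\ast,X}\circ(\id\otimes\tau_X)=\ev_X,\qquad
Q_{X,X^\ast}\circ(\tau_X\otimes\id)\circ\coev_X=\coev_X.
\end{equation}

Let $\sym{E}$ be the category of pairs $(X,t)$ with $t\in\Aut(X)$ and $t^2=\tau_X$. Its morphisms are those that commute with $t$. Put
\[
(X,t)\otimes(Y,t')=(X\otimes Y,\ Q_{X,Y}\circ(t\otimes t')).
\]
The associator and the braiding of $\sym{E}_0$ are morphisms of $\sym{E}$. By~\eqref{eq_tau}, the pair $(X^\ast,t^\ast)$ is dual to $(X,t)$. So $\sym{E}$ is ribbon with twist $t$.

The natural endomorphisms of the identity of $\sym{E}_0$ form a finite-dimensional commutative algebra. Hence $\tau$ has a natural square root $\kappa$ with $\kappa_{\one}=\id$. The eigenspaces of the involution $t\kappa_X^{-1}$ give a linear equivalence $\sym{E}\simeq\sym{E}_0\oplus\sym{E}_0$, under which the unit object is the unit of the first summand. Thus $\sym{E}$ is finite and unimodular, and the forgetful functor is surjective.

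The objects $(\one,\pm\id)$ generate a copy of $\Rep(\Z/2)$, on which the forgetful functor is the usual fibre functor. The algebra $O$ lies in this subcategory. It is therefore the algebra of functions on $\Z/2$, which is separable.
\end{proof}

\end{document}
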